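\documentclass[oneside,11pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tor}{\mathrm T}
\newcommand{\In}{\mathfrak I}
\newcommand{\oo}{\mathrm o}
\newcommand{\bM}{\overline M}
\newcommand{\bP}{\overline P}
\newcommand{\bR}{\overline R}
\newcommand{\bT}{\overline{\mathrm T}}
\newcommand{\bI}{\overline{\mathfrak I}}
\newcommand{\bn}{\overline\nabla}
\newcommand{\bl}{\bar\lambda}
\newcommand{\hE}{\widehat E}
\newcommand{\hP}{\widehat P}
\newcommand{\hn}{\widehat\nabla}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
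\newtheorem{defin}[teo]{Definition}

\title[A short proof of the affine immersion theorem]{A short proof of the existence theorem for $G$-structure preserving affine immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A15, 53B05, 53C10, 53C40}
\keywords{$G$-structures, affine immersions, developments of curves}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Piccione and Tausk on local and global $G$-structure preserving affine immersions into infinitesimally homogeneous manifolds. Both parts come from one lemma on ordinary differential equations, applied to two different contractions. Neither the Frobenius theorem nor the Cartan--Ambrose--Hicks theorem is used, and the homogeneity of the target is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof, in full generality, of the affine immersion theorem of Piccione and Tausk \cite[Theorem 7.4]{PT}. The target is an affine manifold $\bM$ with a $G$-structure $\bP$ that is \emph{infinitesimally homogeneous}: its torsion, curvature and inner torsion have the same components in all frames of $\bP$. The theorem says that data on a manifold $M$ which satisfy the Gauss, Ricci, Codazzi, torsion and inner torsion equations are locally realized by an immersion, and that they are globally realized if $M$ is simply connected and $\bM$ is geodesically complete. It contains the fundamental theorems of submanifolds in real and complex space forms, as well as Daniel's theorems \cite{Daniel1,Daniel2}. An earlier result of the same kind, for targets with parallel torsion and curvature, is due to Eschenburg and Tribuzy \cite{ET}.

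The local statement belongs to Cartan's method of moving frames (see \cite{Griffiths,Santi}), and in \cite{PT} it is deduced from the Frobenius theorem. The global statement is more delicate. For a complete Riemannian target one can build the immersion by developing curves, as Yu does in \cite{Yu}, because a curve of finite length cannot escape. For an affine connection, geodesic completeness does not guarantee that curves can be developed in the frame bundle; this was shown by Clifton \cite{Clifton} and has recently been clarified by Erickson and McKay \cite{EM}. The proof in \cite{PT} therefore passes to the universal covering of $\bM$ and shows that it is homogeneous. This takes the global Cartan--Ambrose--Hicks theorem, together with two lemmas ensuring that the resulting affine maps preserve the $G$-structure. The automorphisms so obtained are then used to extend local solutions.

Our proof omits that whole passage. As in \cite{PT}, the problem is locally an equation $F^*\bl=\mu$ for a map $F:U\to\bP$, where $\bl$ is the natural coframe of $\bP$. We use one device for solving it: contract $U$ to a point and develop the tracks of the contraction in $\bP$ (Lemma~\ref{lem:contraction}). Contracting along the rays of a chart of $M$ gives a local solution $F$. We then contract a second time, now \emph{in the target}, by pulling the image of $F$ to a point along lifts of geodesics. The tracks of this contraction can be developed from any frame, because their developments again lie over geodesics (Lemma~\ref{lem:geodesic}). So one neighborhood $U$ carries a solution for every initial value. This says that the space of initial values is a covering of $M$, and the global statement follows.

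The reduction to $F^*\bl=\mu$, the space $Z$ of Section~\ref{sec:infhom} and the final appeal to covering spaces are taken from \cite{PT}, and the linear equation in Lemma~\ref{lem:geodesic} also occurs in the proof of \cite[Lemma 5.1]{PT}. Lemma~\ref{lem:contraction} is a form of Cartan's classical integration of the structure equations along rays; compare \cite[Chapter VI, \S7]{KN} and \cite{PTleaf,Yu}. Radial geodesics are a familiar way of producing evenly covered neighborhoods for affine maps (see \cite{Hicks}). Our contribution is the second contraction, which makes it unnecessary to know anything about the automorphisms of $\bM$. Besides the structure equations, we assume only the basic theory of ordinary differential equations, the completeness of left invariant Riemannian metrics, and the triviality of coverings of a simply connected manifold.

\section{Notations and conventions}

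Manifolds are Hausdorff and maps are smooth. Geodesics are affinely parametrized and may be constant. Simply connected manifolds are connected. We fix a Lie subgroup $G$ of $\GL(\R^m)$, not necessarily closed or connected, with Lie algebra $\fg$.

\subsection*{Frames and the structure equations}
Let $E$ be a vector bundle of rank $m$ over $M$, with a connection $\nabla$ of curvature $R(Y_1,Y_2)=[\nabla_{Y_1},\nabla_{Y_2}]-\nabla_{[Y_1,Y_2]}$. Let $\iota:TM\to E$ be a vector bundle morphism, and put
\[\Tor^\iota(Y_1,Y_2)=\nabla_{Y_1}(\iota Y_2)-\nabla_{Y_2}(\iota Y_1)-\iota[Y_1,Y_2].\]
A frame is a linear isomorphism $p:\R^m\to E_x$. The bundle of frames $\FR(E)$ carries a $1$-form $\lambda=(\theta,\omega)$ with values in $\R^m\oplus\gl(\R^m)$, whose value on the velocity of a curve $p(t)$ lying over $\gamma(t)$ is given by
\begin{equation}\label{eq:lambda}
\theta(p')=p^{-1}\iota(\gamma'),\qquad\omega(p')=p^{-1}\nabla_tp.
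\end{equation}
If $\zeta_1,\zeta_2\in T_p\FR(E)$ project to $v_1,v_2$ and $\lambda(\zeta_i)=(u_i,X_i)$, Cartan's structure equations read
\begin{equation}\label{eq:structure}
\begin{aligned}
\dd\theta(\zeta_1,\zeta_2)&=p^{-1}\Tor^\iota(v_1,v_2)-X_1u_2+X_2u_1,\\
\dd\omega(\zeta_1,\zeta_2)&=p^{-1}R(v_1,v_2)\,p-[X_1,X_2].
\end{aligned}
\end{equation}
For $E=TM$ we take $\iota=\Id$. Then $\Tor^\iota$ is the torsion $\Tor$, and $\lambda$ is an isomorphism on each tangent space of $\FR(TM)$.

\subsection*{$G$-structures}
A $G$-structure on $E$ is a principal $G$-subbundle $P$ of $\FR(E)$. A linear map between fibers of two such bundles is \emph{$G$-structure preserving} if it sends frames of the first structure to frames of the second. Put $\fg_x=p\,\fg\,p^{-1}$ for $p\in P_x$. The \emph{inner torsion} $\In^P_x:T_xM\to\gl(E_x)/\fg_x$ is defined by
\begin{equation}\label{eq:inner}
\In^P_x(v)=p\,\omega(\zeta)\,p^{-1}+\fg_x,
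\end{equation}
where $p\in P_x$ and $\zeta\in T_pP$ projects to $v$. The choices are immaterial, since $\omega$ is equivariant and sends vertical vectors of $P$ into $\fg$.

\section{Infinitesimally homogeneous manifolds and developments}\label{sec:infhom}

Let $(\bM,\bn)$ be an $m$-dimensional affine manifold, let $\bP$ be a $G$-structure on $T\bM$, and write $\bl=(\bar\theta,\bar\omega)$ for the form \eqref{eq:lambda} on $\FR(T\bM)$.

\begin{defin}
The triple $(\bM,\bn,\bP)$ is \emph{infinitesimally homogeneous} if all frames of $\bP$ pull its torsion, curvature and inner torsion back to the same maps
\[\Tor_\oo:\R^m\times\R^m\to\R^m,\quad R_\oo:\R^m\times\R^m\to\gl(\R^m),\quad\In_\oo:\R^m\to\gl(\R^m)/\fg.\]
\end{defin}

We assume this from now on. The three maps are $G$-invariant, so they can be transferred to each fiber of a bundle $E$ with a $G$-structure $P$. Using any $p\in P_x$, we set
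\begin{gather*}
\bT_{E_x}(pu_1,pu_2)=p\,\Tor_\oo(u_1,u_2),\qquad\bR_{E_x}(pu_1,pu_2)=p\,R_\oo(u_1,u_2)\,p^{-1},\\
\bI_{E_x}(pu)=p\,\In_\oo(u)\,p^{-1}\in\gl(E_x)/\fg_x.
\end{gather*}
Consider the vector space
\[Z=\big\{(u,X)\in\R^m\oplus\gl(\R^m):X+\fg=\In_\oo(u)\big\}\]
and the bilinear map
\[B\big((u_1,X_1),(u_2,X_2)\big)=\big(\Tor_\oo(u_1,u_2)-X_1u_2+X_2u_1,\ R_\oo(u_1,u_2)-[X_1,X_2]\big).\]
We call a $1$-form $\eta$ on a manifold \emph{admissible} if it takes values in $Z$ and satisfies $\dd\eta(\zeta_1,\zeta_2)=B\big(\eta(\zeta_1),\eta(\zeta_2)\big)$. Pull-backs of admissible forms are admissible.

\begin{lem}\label{lem:admissible}
Let $E$, $\nabla$, $\iota$ and $P$ be as in Section~2. Suppose that, for all $x\in M$ and $v,w\in T_xM$,
\begin{equation}\label{eq:three}
\Tor^\iota(v,w)=\bT_{E_x}(\iota v,\iota w),\quad R(v,w)=\bR_{E_x}(\iota v,\iota w),\quad\In^P_x(v)=\bI_{E_x}(\iota v).
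\end{equation}
Then the restriction of $\lambda$ to $P$ is admissible.
\end{lem}
\begin{proof}
By \eqref{eq:lambda} and \eqref{eq:inner}, the third identity says that $\lambda(TP)\subset Z$. The first two turn \eqref{eq:structure} into $\dd\lambda=B(\lambda,\lambda)$ on $P$.
\end{proof}

In particular, $\bl$ is admissible on $\bP$. It is injective on tangent spaces and $\dim Z=m+\dim\fg=\dim\bP$, so $\bl_p:T_p\bP\to Z$ is an isomorphism for all $p\in\bP$.

\begin{defin}
Let $\eta$ be an admissible form on a manifold $N$ and let $c:[0,1]\to N$ be a curve. A \emph{development} of $c$ is a curve $q$ in $\bP$, defined on a subinterval of $[0,1]$, such that $\bl\big(q'(t)\big)=\eta\big(c'(t)\big)$. For $N=\bP$ we take $\eta=\bl$.
\end{defin}

Developments are the integral curves of the time-dependent vector field $(t,p)\mapsto\bl_p^{-1}\eta\big(c'(t)\big)$ on $\bP$. Hence exactly one maximal development takes a given value at a given time, and it depends smoothly on parameters. Being defined on all of $[0,1]$ is an open condition on the parameters, and it holds for every maximal development that stays in a compact set.

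\section{Existence of affine immersions that preserve a $G$-structure}

We keep the infinitesimally homogeneous target $(\bM,\bn,\bP)$ and fix the following data: an affine manifold $(M,\nabla)$, with torsion $\Tor$ and curvature $R$; a vector bundle $E^0$ over $M$ of rank $m-\dim M$, with a connection $\nabla^0$ of curvature $R^0$; sections $\alpha^0$ of $TM^*\otimes TM^*\otimes E^0$ and $A^0$ of $TM^*\otimes(E^0)^*\otimes TM$; and a $G$-structure $\hP$ on $\hE=TM\oplus E^0$. We write $\pi^{TM}$ and $\pi^{E^0}$ for the projections of $\hE$, and $\iota:TM\to\hE$ for the inclusion. Let $D$ denote the connection $\nabla\oplus\nabla^0$, as well as the connections that it induces on tensors. We endow $\hE$ with the connection
\[\hn_v=D_v+K(v),\qquad K(v)(u+e)=A^0(v,e)+\alpha^0(v,u)\quad(u\in T_xM,\ e\in E^0_x),\]
and we write $\hat\lambda$ for the corresponding form \eqref{eq:lambda} on $\FR(\hE)$.

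\begin{defin}
A \emph{solution} on an open set $U\subset M$ consists of a map $f:U\to\bM$ and a morphism $S:E^0|_U\to f^*T\bM$ such that $L=\dd f\oplus S:\hE|_U\to f^*T\bM$ is a connection preserving isomorphism. It is \emph{$G$-structure preserving} if each $L_x:\hE_x\to T_{f(x)}\bM$ is.
\end{defin}

Written out, the condition on the connections is
\[\bn_v\,\dd f(Y)=\dd f(\nabla_vY)+S\alpha^0(v,Y),\qquad\bn_v(S\epsilon)=\dd f\big(A^0(v,\epsilon)\big)+S\nabla^0_v\epsilon,\]
for sections $Y$ of $TM$ and $\epsilon$ of $E^0$. So $f$ is an affine immersion with normal bundle $S(E^0)$, and $S$ identifies $\nabla^0$, $\alpha^0$, $A^0$ with its normal connection, second fundamental form and Weingarten form, as required in \cite{PT}. We regard the point $f(x)$ as part of the datum $L_x$, and we denote a solution simply by $L$.

Given a section $s:U\to\hP$, the formula $F(x)=L_x\circ s(x)$ matches maps $F:U\to\FR(T\bM)$ with pairs formed by a map $f$ and an isomorphism $L:\hE|_U\to f^*T\bM$. By \eqref{eq:lambda}, $F^*\bar\theta=s^*\hat\theta$ means that $L\circ\iota=\dd f$, and $F^*\bar\omega=s^*\hat\omega$ means that $L$ preserves connections. Thus each map $F:U\to\bP$ with
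\begin{equation}\label{eq:PDE}
F^*\bl=\mu,\qquad\text{where }\mu=s^*\hat\lambda,
\end{equation}
gives a $G$-structure preserving solution on $U$.

\begin{prop}\label{prop:unique}
Two solutions on a connected open set that agree at one point are equal.
\end{prop}
\begin{proof}
Take a smooth path from that point to any other, and a frame $p(t)$ of $\hE$ along it. For either solution, \eqref{eq:lambda} shows that $q(t)=L\circ p(t)$ satisfies $\bl(q')=\hat\lambda(p')$. This is an ordinary differential equation on $\FR(T\bM)$, and the two initial values are the same.
\end{proof}

\begin{teo}[Piccione--Tausk]\label{thm:main}
Let $(\bM,\bn,\bP)$ be infinitesimally homogeneous. Suppose that, for all $x\in M$, $u,v,w\in T_xM$ and $e\in E^0_x$,
\begin{align}
\pi^{TM}\bR_{\hE_x}(v,w)u&=R(v,w)u+A^0\big(v,\alpha^0(w,u)\big)-A^0\big(w,\alpha^0(v,u)\big),\label{eq:Gauss}\\
\pi^{E^0}\bR_{\hE_x}(v,w)e&=R^0(v,w)e+\alpha^0\big(v,A^0(w,e)\big)-\alpha^0\big(w,A^0(v,e)\big),\label{eq:Ricci}\\
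\pi^{E^0}\bR_{\hE_x}(v,w)u&=(D_v\alpha^0)(w,u)-(D_w\alpha^0)(v,u)+\alpha^0\big(\Tor(v,w),u\big),\label{eq:Codazzi1}\\
\pi^{TM}\bR_{\hE_x}(v,w)e&=(D_vA^0)(w,e)-(D_wA^0)(v,e)+A^0\big(\Tor(v,w),e\big),\label{eq:Codazzi2}\\
\pi^{TM}\bT_{\hE_x}(v,w)&=\Tor(v,w),\label{eq:tor1}\\
\pi^{E^0}\bT_{\hE_x}(v,w)&=\alpha^0(v,w)-\alpha^0(w,v),\label{eq:tor2}\\
\bI_{\hE_x}(v)&=\In^{\hP}_x(v),\label{eq:inntor}
\end{align}
where $\In^{\hP}$ is taken with respect to $\hn$. Let $x_0\in M$, $y_0\in\bM$, and let $\sigma_0:\hE_{x_0}\to T_{y_0}\bM$ be $G$-structure preserving. Then some neighborhood of $x_0$ carries a $G$-structure preserving solution with $f(x_0)=y_0$ and $L_{x_0}=\sigma_0$. If $M$ is simply connected and $(\bM,\bn)$ is geodesically complete, then exactly one solution on $M$ has these initial values, and it is $G$-structure preserving.
\end{teo}

\begin{proof}[Proof of the local statement]
The $\iota$-torsion and the curvature of $\hn=D+K$ are
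\begin{align*}
\widehat\Tor^\iota(v,w)&=\Tor(v,w)+\alpha^0(v,w)-\alpha^0(w,v),\\
\widehat R(v,w)&=\big(R(v,w)\oplus R^0(v,w)\big)+[K(v),K(w)]\\
&\qquad+(D_vK)(w)-(D_wK)(v)+K\big(\Tor(v,w)\big).
\end{align*}
In $\widehat R(v,w)$, the first two terms preserve the summands of $\hE_x$ and the last three interchange them. So the right hand sides of \eqref{eq:Gauss}--\eqref{eq:Codazzi2} are the four blocks of $\widehat R(v,w)$, and the seven hypotheses are precisely \eqref{eq:three} for $\hE$. By Lemma~\ref{lem:admissible}, $\mu=s^*\hat\lambda$ is admissible for every local section $s$ of $\hP$.

Choose $s$ on a coordinate ball $V$ centered at $x_0=0$, and put $H(t,x)=tx$ and $q_0=\sigma_0\circ s(x_0)\in\bP$. The curve $H(\cdot,0)$ is constant, so its development from $q_0$ is constant and defined on $[0,1]$. Hence, for $x$ in an open neighborhood $U$ of $0$, the development of $H(\cdot,x)$ from $q_0$ is defined on $[0,1]$. Let $F(x)$ be its endpoint. Then $F(x_0)=q_0$, and Lemma~\ref{lem:contraction} below, with $(N,\eta)=(V,\mu)$, gives \eqref{eq:PDE}.
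\end{proof}

\begin{lem}\label{lem:contraction}
Let $\eta$ be an admissible form on $N$, let $H:[0,1]\times U\to N$ be a map with $H(0,\cdot)$ constant, and let $q_0\in\bP$. Suppose that each curve $H(\cdot,x)$ has a development $\Phi(\cdot,x):[0,1]\to\bP$ starting at $q_0$. Then $\Phi$ is smooth and
\[\Phi(1,\cdot)^*\bl=H(1,\cdot)^*\eta.\]
\end{lem}
\begin{proof}
Smoothness is smooth dependence on parameters. The forms $\Phi^*\bl$ and $H^*\eta$ are admissible, and they take the same value $z$ on $\partial_t$. Let $\nu$ be either of them and let $Y$ be a vector field on $U$. Since $[\partial_t,Y]=0$, admissibility gives
\[\partial_t\,\nu(Y)=Y(z)+B\big(z,\nu(Y)\big).\]
Moreover $\nu(Y)=0$ at $t=0$, since $\Phi(0,\cdot)$ and $H(0,\cdot)$ are constant. This linear initial value problem is the same for both forms, so they agree on $Y$ for all $t$.
\end{proof}

Completeness enters only through the next lemma.

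\begin{lem}\label{lem:geodesic}
Suppose that $(\bM,\bn)$ is geodesically complete and that $c:[0,1]\to\bP$ lies over a geodesic. Then every maximal development $q:J\to\bP$ of $c$ has $J=[0,1]$.
\end{lem}
\begin{proof}
Write $\bl(c')=(u,X)$. By \eqref{eq:lambda}, if a curve of frames $p$ satisfies $\bl(p')=(u,X)$, then its projection has velocity $pu$ and acceleration $p(u'+Xu)$. Taking $p=c$, we get $u'+Xu=0$. Taking $p=q$, we see that $q$ lies over a geodesic. Extend this geodesic to $[0,1]$, choose any lift $r:[0,1]\to\bP$ of it, and write $q=rh$ with $h:J\to G$. It remains to control $h$.

Put $X_r=\bar\omega(r')$. By \eqref{eq:lambda}, the equation $\bar\omega(q')=X$ reads
\begin{equation}\label{eq:gauge}
h^{-1}h'=X-h^{-1}X_rh,\qquad\text{that is,}\qquad h'=hX-X_rh.
\end{equation}
The inverse satisfies $(h^{-1})'=h^{-1}X_r-Xh^{-1}$. Both equations are linear with bounded coefficients, so the matrices $h$ and $h^{-1}$ are bounded on $J$. By \eqref{eq:gauge}, so is $h^{-1}h'\in\fg$. Thus $h$ has finite length for a left invariant Riemannian metric on $G$. Such a metric is complete, so $h(J)$ is relatively compact in $G$. Therefore $q=rh$ stays in a compact subset of $\bP$, and $J=[0,1]$.
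\end{proof}

\begin{proof}[Proof of the global statement]
For $x\in M$, let $Q_x$ be the set of all $G$-structure preserving maps from $\hE_x$ to tangent spaces of $\bM$. We claim that each $x_1\in M$ has an open neighborhood $U$ with a family of $G$-structure preserving solutions $L^q$ on $U$, indexed by $q\in\bP$, such that
\begin{equation}\label{eq:even}
\text{for every $x\in U$, the map $\bP\ni q\longmapsto L^q_x\in Q_x$ is bijective.}
\end{equation}

The local proof gives a section $s$ of $\hP$ and a map $F$ into $\bP$, defined near $x_1$, that satisfy \eqref{eq:PDE}. Let $y\in\bM$ be the base point of $F(x_1)$, and let $r$ be a local section of $\bP$ with $r(y)=F(x_1)$. The map
\[\varphi(v,X)=r(\exp_yv)\,e^X,\qquad(v,X)\in T_y\bM\oplus\fg,\]
has invertible differential at the origin, so it sends a ball centered at the origin diffeomorphically onto a neighborhood of $F(x_1)$ in $\bP$. Choose $U$ so that $F(U)$ lies in this neighborhood, and define
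\[H:[0,1]\times U\longrightarrow\bP,\qquad H(t,x)=\varphi\big(t\,\varphi^{-1}(F(x))\big).\]
Then $H(0,\cdot)$ is constant, $H(1,\cdot)=F$, and each curve $H(\cdot,x)$ lies over a geodesic $t\mapsto\exp_y(tv)$. By Lemma~\ref{lem:geodesic}, all maximal developments of $H(\cdot,x)$ are defined on $[0,1]$. Let $F^q(x)$ be the endpoint of the one that starts at $q$. Exactly one development ends at each point of $\bP$, so $q\mapsto F^q(x)$ is a bijection of $\bP$. Lemma~\ref{lem:contraction}, with $(N,\eta)=(\bP,\bl)$, gives
\[(F^q)^*\bl=F^*\bl=\mu\quad\text{on }U.\]
The solutions $L^q_x=F^q(x)\circ s(x)^{-1}$ therefore satisfy \eqref{eq:even}, which proves the claim.

Now let $Q$ be the disjoint union of the sets $Q_x$. The graphs of the $G$-structure preserving local solutions cover $Q$. By Proposition~\ref{prop:unique}, two solutions agree on an open set, so these graphs form a basis for a topology on $Q$, in which each graph projects homeomorphically onto its domain. By \eqref{eq:even}, the part of $Q$ over $U$ is the disjoint union of the graphs of the $L^q$. Hence $Q\to M$ is a covering. As $M$ is simply connected, there is a continuous section $L:M\to Q$ with $L_{x_0}=\sigma_0$. Near each point it coincides with a $G$-structure preserving solution, so it is such a solution on $M$. Uniqueness is Proposition~\ref{prop:unique}.
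\end{proof}

\section{Isometric immersions and homogeneity}

The isometric version \cite[Theorem 8.1]{PT} is a special case of Theorem~\ref{thm:main}. Let $\nabla$ and $\bn$ be the Levi-Civita connections of semi-Riemannian metrics $g$ and $\bar g$, and let $g^0$ be a $\nabla^0$-parallel semi-Riemannian structure on $E^0$. Suppose that $\alpha^0$ is symmetric, and define $A^0$ by $g\big(A^0(v,e),w\big)=-g^0\big(\alpha^0(v,w),e\big)$. Suppose also that the frames of $\hP$ and $\bP$ are isometries from a fixed scalar product on $\R^m$ to $g\oplus g^0$ and $\bar g$, respectively.

\begin{cor}
In this setting, \eqref{eq:Gauss}, \eqref{eq:Ricci}, \eqref{eq:Codazzi1} and \eqref{eq:inntor} imply the conclusions of Theorem~\ref{thm:main}. Moreover, $f$ is an isometric immersion and $S$ is an isometry onto its orthogonal normal bundle.
\end{cor}
\begin{proof}
Both sides of \eqref{eq:tor1} and \eqref{eq:tor2} vanish. The connections $\hn$ and $\bn$ are metric, so $\widehat R(v,w)-\bR_{\hE_x}(v,w)$ is skew-adjoint. One of its off-diagonal blocks vanishes by \eqref{eq:Codazzi1}, hence so does the other, which is \eqref{eq:Codazzi2}. Finally, $G$-structure preserving maps are isometries.
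\end{proof}

We end with the homogeneity of the target. In \cite{PT} this is Proposition 6.4, on which the global theorem rests; see also \cite{MP} for the local statement with $G$ compact. Here it is a consequence of the theorem.

\begin{cor}
Let $(\bM,\bn,\bP)$ be infinitesimally homogeneous. Every $G$-structure preserving map $\sigma:T_x\bM\to T_y\bM$ is the differential at $x$ of a $G$-structure preserving affine diffeomorphism between neighborhoods of $x$ and $y$. If $\bM$ is simply connected and geodesically complete, both neighborhoods can be taken to be $\bM$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $(M,\nabla)=(\bM,\bn)$, $E^0=0$ and $\hP=\bP$. Its hypotheses hold by definition, and solutions are affine local diffeomorphisms. In the global case, the solutions with initial values $\sigma$ and $\sigma^{-1}$ are inverse to each other, because both compositions equal the identity by Proposition~\ref{prop:unique}.
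\end{proof}

\begin{thebibliography}{99}

\bibitem{Clifton} Y. H. Clifton, \emph{On the completeness of Cartan connections}, J. Math. Mech. \textbf{16} (1966), 569--576.

\bibitem{Daniel1} B. Daniel, \emph{Isometric immersions into $3$-dimensional homogeneous manifolds}, Comment. Math. Helv. \textbf{82} (2007), 87--131.

\bibitem{Daniel2} B. Daniel, \emph{Isometric immersions into $\mathbb S^n\times\R$ and $\mathbb H^n\times\R$ and applications to minimal surfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6255--6282.

\bibitem{EM} J. W. Erickson and B. McKay, \emph{Inequivalence of the various notions of completeness for Cartan geometries}, arXiv:2606.00354.

\bibitem{ET} J.-H. Eschenburg and R. Tribuzy, \emph{Existence and uniqueness of maps into affine homogeneous spaces}, Rend. Sem. Mat. Univ. Padova \textbf{89} (1993), 11--18.

\bibitem{Griffiths} P. Griffiths, \emph{On Cartan's method of Lie groups and moving frames as applied to uniqueness and existence questions in differential geometry}, Duke Math. J. \textbf{41} (1974), 775--814.

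\bibitem{Hicks} N. Hicks, \emph{A theorem on affine connexions}, Illinois J. Math. \textbf{3} (1959), 242--254.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, New York, 1963.

\bibitem{MP} C. A. Mar\'in Arango and A. Pinilla Barrera, \emph{Infinitesimally homogeneous manifolds with symplectic and almost contact structure groups}, arXiv:2609.19568.

\bibitem{PTleaf} P. Piccione and D. V. Tausk, \emph{The single-leaf Frobenius theorem with applications}, Resenhas IME-USP \textbf{6} (2005), 337--381.

\bibitem{PT} P. Piccione and D. V. Tausk, \emph{An existence theorem for $G$-structure preserving affine immersions}, Indiana Univ. Math. J. \textbf{57} (2008), 1431--1465. Statements are numbered as in arXiv:math/0610703.

\bibitem{Santi} A. Santi, \emph{A generalized integrability problem for $G$-structures}, arXiv:1306.6817.

\bibitem{Yu} C. Yu, \emph{Developments of curves with respect to symmetric tensors and existence of isometric immersions with prescribed second fundamental form}, arXiv:1911.07493.

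\end{thebibliography}

\end{document}
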